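\documentclass[onecolumn,11pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\avg}{avg}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\deq}{\triangleq}
\allowdisplaybreaks

\begin{document}
\title{Faithful Simulation of Distributed Quantum Measurements by Random Reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the faithful simulation of a separable measurement on a bipartite state. Alice and Bob measure their parts and send classical bits to Eve, who processes them stochastically, and all three parties share common randomness. We give a short, self-contained proof of the single-letter inner bound of Atif, Heidari and Pradhan, in a corrected form. Each encoder multiplies its measurement operators by independent random weights of mean one, and Uhlmann's theorem turns the result into a measurement. One second-moment estimate then supplies every covering bound. The correction restores two sum-rate inequalities that are lost in the last step of the original argument. We show by an example that the bound as printed in arXiv:1901.06788 is false, and that neither inequality can be omitted.
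\end{abstract}

\section{Introduction}

The outcome of a quantum measurement consists partly of information about the measured system and partly of noise. Winter's measurement compression theorem \cite{winter} separates the two. To reproduce many outcomes at a remote receiver, it is enough to communicate the mutual information between the outcome and a reference system, with common randomness supplying the rest. Wilde et al.\ \cite{whbh} determined the trade-off when the receiver may also use private randomness.

Atif, Heidari and Pradhan \cite{ahp} posed the problem for two separated encoders. Their first main result \cite[Theorem 6]{ahp} is an inner bound on the communication rates $R_1,R_2$ and the common randomness rate $C$.\footnote{All statements and numbers cited from \cite{ahp} refer to the arXiv text, which has a single common randomness rate. We make no claim about the wording of the journal version.} The proof starts from Winter's construction, with its pruned distributions, nested projectors and operator Chernoff bound. It adds mutual covering and packing arguments and an asymmetric splitting of the error. Padakandla and Warsi \cite{pw} and Padakandla \cite{pad} later gave a cleaner protocol based on likelihood POVMs, and Bernard and Padakandla \cite{bp1,bp2} extended it to instruments. These works are the closest to ours, and they also cover the one-shot regime, which we do not treat. Their encoders contain inverses of random operators, which are handled through proxy states. In \cite{bp1,bp2} the analysis further uses an operator sliding argument and Sen's smooth multipartite covering theorem (see \cite{sen}).

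The contributions of this work are the following.
\begin{itemize}
\item We give an elementary proof of the corrected inner bound (Theorem \ref{thm:main}). It rests on two short lemmas, both proved here. It needs no operator inverse, operator Chernoff bound, gentle measurement lemma, smooth entropy, time sharing or Fourier--Motzkin elimination, and it invokes no earlier covering or compression theorem.
\item We show that \cite[Theorem 6]{ahp} is false as printed, so a correction is unavoidable (Example \ref{ex} and Proposition \ref{prop:converse}). Theorem \ref{thm:main} has two additional inequalities, and each is needed. It contains every rate triple that the coding scheme of \cite{ahp} reaches, as well as the whole region for deterministic processing \cite[Theorem 2]{ahp}. Counterparts of the two inequalities already appear in the one-shot bound of \cite{bp1}. We have not found an earlier proof that they cannot be removed.
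\end{itemize}

Several ingredients are known. Our codebook amounts to one bin of a random binning, as in the method of Yassaee, Aref and Gohari \cite{yag}, and our decoder is Cover's \cite{cover}. Uhlmann's theorem was used to build encoders for measurement compression in \cite{brw,ajw}, and our reweighted vectors play the part of the proxy states of \cite{pad}. Lemma \ref{lem:cover} is the second-moment argument behind privacy amplification \cite{rk}. Splitting a two-party covering error into mean-zero terms is due to Cheng, Gao and Berta \cite{cgb} and Colomer and Winter \cite{cw}; see also \cite{sen}. The simplification comes from expressing the code through independent weights on a fixed family of operators. Every covering error is then a sum with uncorrelated scalar coefficients, and one encoder's error is unaffected, in mean square, by the other encoder.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:problem} states the problem, the theorem and the example. Section \ref{sec:proof} proves the theorem, and Section \ref{sec:concl} concludes. The two lemmas and the proposition are proved in the appendices.

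\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation:} Hilbert spaces are finite dimensional, alphabets are finite, logarithms are to base 2, and $[1,N]\deq\{1,\dots,N\}$. The letter $S$ denotes both von Neumann and Shannon entropy. We write $\|\cdot\|_1$ for the trace norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\|\cdot\|$ for the length of a vector. A POVM is a family of positive operators with sum $I$, and a sub-POVM is one with sum at most $I$. Identity factors are omitted. Throughout, $\Psi=\proj{\psi}_{RAB}$ is a purification of $\rho_{AB}$.

\begin{definition}[Separable decomposition]\label{def:sep}
A separable decomposition of a POVM $M_{AB}=\{\Lambda^{AB}_z\}$ consists of POVMs $\{\Lambda^A_u\}$ and $\{\Lambda^B_v\}$ and a stochastic map $P(z|u,v)$ such that $\Lambda^{AB}_z=\sum_{u,v}P(z|u,v)\,\Lambda^A_u\otimes\Lambda^B_v$ for every $z$.
\end{definition}

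\begin{definition}[Faithful simulation \cite{whbh,ahp}]\label{def:faith}
A sub-POVM $\{\tilde\Lambda_z\}$ is $\epsilon$-faithful to a POVM $\{\Lambda_z\}$ with respect to $\rho$ if
\[
\sum_z\big\|\sqrt\rho\,(\Lambda_z-\tilde\Lambda_z)\sqrt\rho\big\|_1+\Tr\Big\{\Big(I-\sum_z\tilde\Lambda_z\Big)\rho\Big\}\le\epsilon .
\]
\end{definition}

For $\rho=\rho_{AB}$, the operator $\Tr_{AB}\{X\Psi\}$ is the transpose of $\sqrt\rho X\sqrt\rho$, up to an isometry on $R$. So for two POVMs, the left side above is the trace norm of the difference between the two joint states of the reference and the outcome.

We use the Cauchy--Schwarz inequality $\|XY\|_1\le\|X\|_2\|Y\|_2$, the contractivity of the trace norm under channels, and two standard facts.

\noindent\textbf{Uhlmann's theorem \cite{uhlmann}:} Let $\ket{\psi}_{EA}$ and $\ket{\theta}_{EA'}$ be vectors, not necessarily normalized, with marginals $\sigma$ and $\tau$ on $E$. If $\dim A'\ge\dim A$, there is an isometry $W:A\to A'$ with $\bra{\theta}W\ket{\psi}=\|\sqrt\sigma\sqrt\tau\|_1$.

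\noindent\textbf{Powers--St{\o}rmer inequality \cite{ps}:} $\|\sqrt\sigma-\sqrt\tau\|_2^2\le\|\sigma-\tau\|_1$ for all $\sigma,\tau\ge0$.

\section{Simulation of Distributed POVMs with Stochastic Processing}\label{sec:problem}

\subsection{Problem Formulation}

Alice and Bob hold the two parts of $\rho_{AB}^{\otimes n}$. They and Eve all observe a uniform random index $\mu\in[1,N]$.

\begin{definition}
A distributed protocol with parameters $(n,\Theta_1,\Theta_2,N)$ specifies, for each $\mu\in[1,N]$,\\
\textbf{1)} a sub-POVM $\{\Gamma^{A,\mu}_{l_1}\}$ on $A^n$ with at most $\Theta_1$ outcomes,\\
\textbf{2)} a sub-POVM $\{\Gamma^{B,\mu}_{l_2}\}$ on $B^n$ with at most $\Theta_2$ outcomes,\\
\textbf{3)} a stochastic map $P^\mu(z^n|l_1,l_2)$ applied by Eve.\\
Its overall sub-POVM has the operators $\frac1N\sum_{\mu,l_1,l_2}P^\mu(z^n|l_1,l_2)\,\Gamma^{A,\mu}_{l_1}\otimes\Gamma^{B,\mu}_{l_2}$.
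\end{definition}

\begin{definition}
Nonnegative rates $(R_1,R_2,C)$ are achievable if the following holds for every $\epsilon>0$ and all large $n$. Some protocol with $\log\Theta_k\le n(R_k+\epsilon)$, $k=1,2$, and $\log N\le n(C+\epsilon)$ has an overall sub-POVM that is $\epsilon$-faithful to $M_{AB}^{\otimes n}$ with respect to $\rho_{AB}^{\otimes n}$.
\end{definition}

\subsection{Inner Bound}

A separable decomposition determines the states
\begin{gather*}
\sigma_1^{URB}\deq\sum_u\proj{u}\otimes\Tr_A\{\Lambda^A_u\Psi\},\qquad
\sigma_2^{VRA}\deq\sum_v\proj{v}\otimes\Tr_B\{\Lambda^B_v\Psi\},\\
\sigma_3^{UVZR}\deq\sum_{u,v,z}P(z|u,v)\,\proj{u,v,z}\otimes\Tr_{AB}\{(\Lambda^A_u\otimes\Lambda^B_v)\Psi\}.
\end{gather*}
Information quantities involving $RB$ refer to $\sigma_1$, those involving $RA$ to $\sigma_2$, and all others to $\sigma_3$.

\begin{theorem}\label{thm:main}
Let $\rho_{AB}$ be a state and $M_{AB}$ a POVM. Nonnegative rates $(R_1,R_2,C)$ are achievable if, for some separable decomposition of $M_{AB}$,
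\begin{subequations}\label{eq:region}
\begin{align}
R_1&\ge I(U;RB)-I(U;V),\label{a}\\
R_2&\ge I(V;RA)-I(U;V),\label{b}\\
R_1+R_2&\ge I(U;RB)+I(V;RA)-I(U;V),\label{c}\\
R_1+C&\ge I(U;RZ)-I(U;V),\label{d}\\
R_2+C&\ge I(V;RZ)-I(U;V),\label{e}\\
R_1+R_2+C&\ge I(UV;RZ),\label{f}\\
R_1+R_2+C&\ge I(U;RZ)+I(V;RA)-I(U;V),\label{g}\\
R_1+R_2+C&\ge I(U;RB)+I(V;RZ)-I(U;V).\label{h}
\end{align}
\end{subequations}
\end{theorem}

\begin{remark}[Relation to the printed statement]
Theorem 6 of \cite{ahp} lists \eqref{a}--\eqref{f}, with the larger quantity $I(U;RZV)$ in place of $I(U;RZ)$ in \eqref{d}. It omits \eqref{g} and \eqref{h}. The proof given there arrives at the following constraints on nonnegative auxiliary rates:
\begin{gather*}
\tilde R_1\ge I(U;RB),\quad \tilde R_2\ge I(V;RA),\quad \tilde R_1+C_1\ge I(U;RZV),\quad \tilde R_2+C_2\ge I(V;RZ),\\
R_k\le\tilde R_k,\qquad \tilde R_1+\tilde R_2-R_1-R_2<I(U;V),\qquad C_1+C_2\le C.
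\end{gather*}
The second line gives $R_k>\tilde R_k-I(U;V)$ and $R_1+R_2>\tilde R_1+\tilde R_2-I(U;V)$. Substituting the first line yields all of \eqref{eq:region}, including \eqref{g} and \eqref{h}. Thus Theorem \ref{thm:main} covers every triple reached by that scheme. The omission occurs in the closing lemma of that proof, where the auxiliary rates are eliminated.
\end{remark}

\begin{remark}[When no correction is needed]
Suppose $I(V;RA)\le I(V;RZU)$ and $I(U;RB)\le I(U;RZV)$. Then \eqref{g} and \eqref{h} follow from \eqref{f} by the chain rule, and Theorem \ref{thm:main} gives the printed statement in full. This is the case for $Z=(U,V)$, where \eqref{d}--\eqref{f} have right sides $S(U|V)$, $S(V|U)$ and $S(UV)$. Letting Eve apply a function to her output then gives \cite[Theorem 2]{ahp}.
\end{remark}

In general the correction is needed, as the next example shows.

\begin{example}\label{ex}
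Let $\ket{\tilde0}\deq\ket{+}$ and $\ket{\tilde1}\deq\ket{-}$. For bits $x,y$ define the two-qubit vectors $\ket{\phi_{0xy}}\deq\ket{y}\ket{\tilde x}$ and $\ket{\phi_{1xy}}\deq\ket{\tilde x}\ket{y}$. Take $R=R'R''$, $A=A'A''$, $B=B'B''$ and
\[
\ket{\psi}\deq\frac{\ket{00}_{R'A'}+\ket{11}_{R'A'}}{\sqrt2}\otimes\frac14\sum_{k,j,x,y\in\{0,1\}}\ket{k,j,x,y}_{R''}\ket{k,j,x}_{A''}\ket{k}_{B'}\ket{\phi_{jxy}}_{B''}.
\]
Alice measures $A'$ with the POVM $\{\frac12\proj{f}:f\in\{0,1,+,-\}\}$ and $A''$ in the computational basis, obtaining $U=(F,K,J,X)$. Bob measures his three qubits in the computational basis, obtaining $V=(K,V_0,V_1)$. The output is $Z\deq(U,V_J)$.

The variables $F,K,J,X,V_0,V_1$ are independent and uniform. Given their values, $R$ is in the state $\ket{F}\ket{K,J,X,V_J}$, which is determined by $Z$. Both POVMs have rank one, and $\rho_A$ and $\rho_B$ are maximally mixed. Hence
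\begin{gather*}
I(U;RB)=S(A)=4,\qquad I(V;RA)=S(B)=3,\qquad I(U;V)=1,\\
I(U;RZ)=I(U;RZV)=5,\qquad I(V;RZ)=I(V;RZU)=2,\qquad I(UV;RZ)=6.
\end{gather*}
The six inequalities of \cite[Theorem 6]{ahp} become
\[
R_1\ge3,\quad R_2\ge2,\quad R_1+R_2\ge6,\quad R_1+C\ge4,\quad R_2+C\ge1,\quad R_1+R_2+C\ge6 .
\]
The triple $(4,2,0)$ satisfies all six, and also \eqref{h}. It violates \eqref{g}, which reads $R_1+R_2+C\ge7$.
\end{example}

\begin{proposition}\label{prop:converse}
In Example \ref{ex}, every achievable triple satisfies $R_1+R_2+C\ge7$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:converse}.
\end{proof}

So $(4,2,0)$ is not achievable by any protocol, and \eqref{g} cannot be deleted. Exchanging the roles of Alice and Bob shows the same for \eqref{h}. Informally, Bob does not know $J$ and must describe both $V_0$ and $V_1$. His surplus bit is independent of the output, but it cannot serve as the common randomness that Alice needs in order to simulate $F$.

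\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section $u,v,z$ denote sequences of length $n$. The symbols $\psi$, $\Lambda^A_u$, $\Lambda^B_v$ and $P(z|u,v)$ denote the corresponding $n$-fold products, while entropies remain single-letter. Put
\begin{gather*}
\sigma^{RB}_u\deq\Tr_A\{\Lambda^A_u\Psi\},\qquad \sigma^{RA}_v\deq\Tr_B\{\Lambda^B_v\Psi\},\qquad \sigma^R_{uv}\deq\Tr_{AB}\{(\Lambda^A_u\otimes\Lambda^B_v)\Psi\},\\
p(u,v)\deq\Tr\sigma^R_{uv},\qquad \pi_{uv}\deq\sum_zP(z|u,v)\proj{z}.
\end{gather*}
Fix $\delta>0$ and two real numbers $s_1,s_2$, possibly negative, to be chosen in Section \ref{sec:rates}. Set
\[
q_k\deq(1+2^{ns_k})^{-1},\qquad \Theta_k\deq\lceil2^{n(R_k+3\delta)}\rceil,\qquad N\deq\lceil2^{nC}\rceil .
\]
The construction below is carried out independently for each $\mu\in[1,N]$. We suppress the index $\mu$ and write $\avg$ for $\frac1N\sum_\mu$.

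\subsection{Construction of Random POVMs}

Give each sequence $u$ the weight $\xi_u=1/q_1$ with probability $q_1$, and $\xi_u=0$ otherwise. Give each $v$ a weight $\zeta_v$ in the same way, using $q_2$. All weights are independent, and
\begin{equation}\label{eq:moments}
\EE\,\xi_u=1,\qquad \EE|\xi_u-1|\le2,\qquad \EE(\xi_u-1)^2=2^{ns_1},
\end{equation}
with the same relations for $\zeta_v$ and $s_2$. The reweighted measurements are described by the linear maps
\[
T_1\deq\sum_u\ket{u}\otimes\sqrt{\xi_u\Lambda^A_u},\qquad T_2\deq\sum_v\ket{v}\otimes\sqrt{\zeta_v\Lambda^B_v}.
\]
They need not be isometries, but $\EE\,T_k^\dagger T_k=I$. The following lemma replaces them with isometries.

\begin{lemma}[Normalization]\label{lem:norm}
For any nonnegative weights $(\xi_u)$ there is an isometry $W_1$, between the same spaces as $T_1$, such that
\[
\|(W_1-T_1)\psi\|^2\le\Big\|\sum_u(\xi_u-1)\,\sigma^{RB}_u\Big\|_1 .
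\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:norm}.
\end{proof}

Fix such a $W_1$ as a function of $(\xi_u)$ alone. Choose $W_2$ from $(\zeta_v)$ in the same way, with $\sigma^{RA}_v$ in place of $\sigma^{RB}_u$. Alice measures the POVM $\{W_1^\dagger\proj{u}W_1\}_u$, and Bob measures $\{W_2^\dagger\proj{v}W_2\}_v$.

\subsection{Binning of POVMs}

Assign to every $u$ a bin $b_1(u)\in[1,\Theta_1]$, and to every $v$ a bin $b_2(v)\in[1,\Theta_2]$. The bins are uniform, mutually independent, and independent of the weights. Each encoder sends the bin of its outcome, so the resulting POVMs have $\Theta_1$ and $\Theta_2$ outcomes.

\subsection{Decoder Mapping}

Let $\mathcal T$ be the set of pairs $(u,v)$ with
\[
p(u,v)\ge2^{-n(S(UV)+\delta)},\qquad p(u|v)\ge2^{-n(S(U|V)+\delta)},\qquad p(v|u)\ge2^{-n(S(V|U)+\delta)}.
\]
By the law of large numbers, $p(\mathcal T)\to1$. Eve looks for a unique pair in $\mathcal T$ that lies in the received bins and has both weights nonzero. If no such unique pair exists, she takes a fixed pair. Let $e(u,v)$ be her choice when the outcomes are $(u,v)$. She then draws $z$ from $P(\cdot\,|e(u,v))$.

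\subsection{Analysis of Trace Distance}

Let $\varphi\deq(W_1\otimes W_2)\psi$. Let $\tilde\sigma^R_{uv}$ be the unnormalized state of the reference when the registers $U,V$ of $\varphi$ are found to hold $(u,v)$. The overall measurement is a POVM, so the error in Definition \ref{def:faith} equals
\[
G\deq\Big\|\avg\sum_{u,v}\tilde\sigma^R_{uv}\otimes\pi_{e(u,v)}-\sum_{u,v}\sigma^R_{uv}\otimes\pi_{uv}\Big\|_1 .
\]

\noindent\textbf{Step 1: Separating the errors}\\
First replace $\tilde\sigma^R_{uv}$ with $\xi_u\zeta_v\sigma^R_{uv}$, and then replace $\pi_{e(u,v)}$ with $\pi_{uv}$. The triangle inequality gives $G\le G_1+G_2+G_3$, where
\begin{align*}
G_1&\deq\avg\sum_{u,v}\big\|\tilde\sigma^R_{uv}-\xi_u\zeta_v\,\sigma^R_{uv}\big\|_1,\\
G_2&\deq2\avg\sum_{u,v}\xi_u\zeta_v\,p(u,v)\,\mathbf 1\{e(u,v)\ne(u,v)\},\\
G_3&\deq\Big\|\sum_{u,v}\avg(\xi_u\zeta_v-1)\;\sigma^R_{uv}\otimes\pi_{uv}\Big\|_1 .
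\end{align*}
Both $G_1$ and $G_3$ are controlled by the next lemma.

\begin{lemma}[Covering with uncorrelated weights]\label{lem:cover}
Let $\sigma^{XE}$ be a state with $X$ classical, and write $(\sigma^{XE})^{\otimes n}=\sum_x\proj{x}\otimes\sigma_x$. Fix a real number $r<S(X|E)$. For each $n$, let $(\eta_x)_{x\in\mathcal X^n}$ be real random variables with
\[
\EE|\eta_x|\le4,\qquad \EE\,\eta_x^2\le2^{nr},\qquad \EE\,\eta_x\eta_{x'}=0\ \text{ for }x\ne x' .
\]
Then $\EE\|\sum_x\eta_x\sigma_x\|_1\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:cover}.
\end{proof}

\noindent\textbf{Step 2: The effect of normalization}\\
Let $\theta\deq(T_1\otimes T_2)\psi$. Measuring $U,V$ and discarding $A,B$ maps $\proj{\varphi}$ to the blocks $\tilde\sigma^R_{uv}$, and maps $\proj{\theta}$ to the blocks $\xi_u\zeta_v\sigma^R_{uv}$. Therefore
\[
\EE G_1\le\EE\big\|\proj{\varphi}-\proj{\theta}\big\|_1\le\EE\big[(1+\|\theta\|)\,\|\varphi-\theta\|\big]\le2\sqrt{\EE\|\varphi-\theta\|^2},
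\]
where the last step uses Cauchy--Schwarz and $\EE\|\theta\|^2=1$. Now write
\[
\varphi-\theta=\big((W_1-T_1)\otimes W_2\big)\psi+\big(T_1\otimes(W_2-T_2)\big)\psi .
\]
In the first term $W_2^\dagger W_2=I$. In the second, $T_1$ is independent of $W_2-T_2$ and $\EE\,T_1^\dagger T_1=I$. Hence
\[
\EE\|\varphi-\theta\|^2\le2\,\EE\|(W_1-T_1)\psi\|^2+2\,\EE\|(W_2-T_2)\psi\|^2 .
\]
Apply Lemma \ref{lem:norm} to each term, and then Lemma \ref{lem:cover} with $\eta_u=\xi_u-1$ and with $\eta_v=\zeta_v-1$. By \eqref{eq:moments}, $\EE G_1\to0$ provided that
\begin{equation}\label{eq:C1}
s_1<S(U|RB),\qquad s_2<S(V|RA).
\end{equation}

\noindent\textbf{Step 3: The effect of binning}\\
The product $\xi_u\zeta_v$ is the indicator of the event $\{\xi_u\zeta_v>0\}$ divided by the probability of that event. Thus
\[
\EE G_2=2\sum_{u,v}p(u,v)\,\PP\big(e(u,v)\ne(u,v)\,\big|\,\xi_u\zeta_v>0\big).
\]
Under this conditioning, any $u'\ne u$ has nonzero weight and lies in the bin of $u$ with probability $q_1/\Theta_1$. Independently, the same happens to any $v'\ne v$ with probability $q_2/\Theta_2$. If $(u,v)\in\mathcal T$, an error requires a competing pair $(u',v)$, $(u,v')$ or $(u',v')$ in $\mathcal T$. The lower bounds defining $\mathcal T$ limit the number of pairs of each kind, and the union bound gives
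\[
\tfrac12\EE G_2\le1-p(\mathcal T)+\frac{q_1}{\Theta_1}2^{n(S(U|V)+\delta)}+\frac{q_2}{\Theta_2}2^{n(S(V|U)+\delta)}+\frac{q_1q_2}{\Theta_1\Theta_2}2^{n(S(UV)+\delta)} .
\]
Since $q_k/\Theta_k\le2^{-n(s_k+R_k+3\delta)}$, we have $\EE G_2\to0$ provided that
\begin{equation}\label{eq:C2}
s_1+R_1\ge S(U|V)-\delta,\quad s_2+R_2\ge S(V|U)-\delta,\quad s_1+s_2+R_1+R_2\ge S(UV)-2\delta .
\end{equation}

\noindent\textbf{Step 4: The effect of reweighting}\\
We have $\avg(\xi_u\zeta_v-1)=\eta_u+\eta'_v+\eta''_{uv}$, where
\[
\eta_u\deq\avg(\xi_u-1),\qquad \eta'_v\deq\avg(\zeta_v-1),\qquad \eta''_{uv}\deq\avg\big[(\xi_u-1)(\zeta_v-1)\big].
\]
By independence and \eqref{eq:moments}, distinct members of any one of these three families have product of mean zero. Their first absolute moments are at most 4, and their second moments are $2^{ns_1}/N$, $2^{ns_2}/N$ and $2^{n(s_1+s_2)}/N$ respectively.

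Split $G_3$ into three norms accordingly. In the first, the sum over $v$ leaves the blocks $\sum_v\sigma^R_{uv}\otimes\pi_{uv}$ of $(\sigma_3^{URZ})^{\otimes n}$. The second is symmetric, and the third contains the blocks of $\sigma_3^{\otimes n}$ itself. Lemma \ref{lem:cover}, with $E=RZ$ and $X=U$, $V$ and $UV$ in turn, shows that $\EE G_3\to0$ provided that
\begin{equation}\label{eq:C3}
s_1-C<S(U|RZ),\qquad s_2-C<S(V|RZ),\qquad s_1+s_2-C<S(UV|RZ).
\end{equation}

\subsection{Rate Constraints}\label{sec:rates}

It remains to choose $s_1$ and $s_2$. Define
\begin{align*}
\ell_1&\deq S(U|V)-R_1, & m_1&\deq\min\{S(U|RB),\,S(U|RZ)+C\},\\
\ell_2&\deq S(V|U)-R_2, & m_2&\deq\min\{S(V|RA),\,S(V|RZ)+C\},
\end{align*}
and $\ell\deq S(UV)-R_1-R_2$. Inequalities \eqref{a} and \eqref{d} say that $\ell_1\le m_1$, and \eqref{b} and \eqref{e} say that $\ell_2\le m_2$. Inequality \eqref{f} says that $\ell\le S(UV|RZ)+C$. Moreover,
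\[
\ell_1+\ell_2\le\ell\le m_1+m_2 .
\]
The left inequality is $I(U;V)\ge0$. The right one has four cases, according to the two minima. Three of them are \eqref{c}, \eqref{g} and \eqref{h}. The fourth follows from \eqref{f}, because $S(UV|RZ)\le S(U|RZ)+S(V|RZ)$ and $C\ge0$.

The segment from $(\ell_1,\ell_2)$ to $(m_1,m_2)$ therefore contains a point $(t_1,t_2)$ with $t_1+t_2=\ell$, and this point has $\ell_k\le t_k\le m_k$. The choice $s_k\deq t_k-\delta$ satisfies \eqref{eq:C1}, \eqref{eq:C2} and \eqref{eq:C3}, so $\EE G\to0$. Given $\epsilon>0$, take $\delta=\epsilon/4$. For all large $n$ the rate requirements hold, and some realization of the weights and bins has $G\le\epsilon$. This proves Theorem \ref{thm:main}.\hfill$\blacksquare$

\begin{remark}[Pairwise common randomness]
Suppose instead, as in \cite{bp1}, that Eve shares independent indices $\mu_1\in[1,N_1]$ with Alice and $\mu_2\in[1,N_2]$ with Bob, at rates $C_1$ and $C_2$. Draw Alice's weights and bins for each $\mu_1$, draw Bob's for each $\mu_2$, and let $\avg$ run over all pairs. Steps 1--3 are unchanged. The second moments in Step 4 become $2^{ns_1}/N_1$, $2^{ns_2}/N_2$ and $2^{n(s_1+s_2)}/(N_1N_2)$. With $C_k$ in the definition of $m_k$, the same choice of $s_1,s_2$ works. Hence Theorem \ref{thm:main} holds with $C$ replaced by $C_1$ in \eqref{d} and \eqref{g}, by $C_2$ in \eqref{e} and \eqref{h}, and by $C_1+C_2$ in \eqref{f}.
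\end{remark}

\section{Conclusion}\label{sec:concl}

Random reweighting reduces distributed measurement simulation to Uhlmann's theorem, one second-moment estimate and a classical union bound. The resulting region has two sum-rate inequalities that are absent from the original statement, and an explicit example shows that both are needed. Theorem \ref{thm:main} remains an inner bound, and we do not determine the full achievable region.

\appendices

\section{Proof of Lemmas}

\subsection{Proof of Lemma \ref{lem:norm}}\label{app:norm}

The marginals of $\psi$ and $T_1\psi$ on the $n$ copies of $RB$ are $\sigma\deq\sum_u\sigma^{RB}_u$ and $\tau\deq\sum_u\xi_u\sigma^{RB}_u$. Let $W_1$ be the isometry given by Uhlmann's theorem. Since $\|\sqrt\sigma\sqrt\tau\|_1\ge\Tr\{\sqrt\sigma\sqrt\tau\}$, the Powers--St{\o}rmer inequality gives
\[
\|(W_1-T_1)\psi\|^2=\Tr\sigma+\Tr\tau-2\|\sqrt\sigma\sqrt\tau\|_1\le\|\sqrt\sigma-\sqrt\tau\|_2^2\le\|\sigma-\tau\|_1 .\tag*{$\blacksquare$}
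\]

\subsection{Proof of Lemma \ref{lem:cover}}\label{app:cover}

Write $r=S(X|E)-3\gamma$ with $\gamma>0$. Let $\Pi$ project onto the eigenvectors of $(\sigma^E)^{\otimes n}$ with eigenvalue at least $2^{-n(S(E)+\gamma)}$, so that $\Tr\Pi\le2^{n(S(E)+\gamma)}$. Obtain $\tau_x$ from $\sigma_x$ by setting to zero all eigenvalues above $2^{-n(S(XE)-\gamma)}$. The law of large numbers, applied to the spectra of $\sigma^E$ and $\sigma^{XE}$, gives
\[
\alpha_n\deq\sum_x\Tr\{(I-\Pi)\sigma_x\}\to0,\qquad \beta_n\deq\sum_x\Tr\{\sigma_x-\tau_x\}\to0 .
\]
Since $\sigma_x-\Pi\tau_x=(I-\Pi)\sigma_x+\Pi(\sigma_x-\tau_x)$, two applications of Cauchy--Schwarz yield
\[
\sum_x\|\sigma_x-\Pi\tau_x\|_1\le\sum_x\|(I-\Pi)\sqrt{\sigma_x}\|_2\,\|\sqrt{\sigma_x}\|_2+\beta_n\le\sqrt{\alpha_n}+\beta_n .
\]
For $Y\deq\sum_x\eta_x\tau_x$, the cross terms in $\EE\|Y\|_2^2$ vanish, so
\[
\big(\EE\|\Pi Y\|_1\big)^2\le\Tr\Pi\cdot\EE\|Y\|_2^2=\Tr\Pi\cdot\sum_x\EE[\eta_x^2]\Tr\tau_x^2\le2^{n(S(E)+\gamma)}\,2^{nr}\,2^{-n(S(XE)-\gamma)}=2^{-n\gamma}.
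\]
Hence $\EE\|\sum_x\eta_x\sigma_x\|_1\le4(\sqrt{\alpha_n}+\beta_n)+2^{-n\gamma/2}\to0$.\hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:converse}}\label{app:converse}

Take any $\epsilon$-faithful protocol with parameters $(n,\Theta_1,\Theta_2,N)$. Complete each sub-POVM with one more outcome, on which Eve outputs a fixed sequence. The second term in Definition \ref{def:faith} pays for this change. So the joint state of the reference and the output is within $\epsilon$ of the target in trace norm.

Below, variables are sequences of length $n$ and entropies refer to the whole block. We write $a\gtrsim b$ for $a\ge b-c(1+\epsilon n)$ with an absolute constant $c$.

Run the protocol and measure $R''$ in the computational basis. The results $\Omega\deq(K,J,X)$ and $Y$ are jointly uniform and independent of $\mu$. Let $L_1,L_2$ be the messages and $(\hat F,\hat\Omega,\hat Y)$ Eve's output. In the target state, $\hat\Omega=\Omega$, $\hat Y=Y$, the pair $(\hat F,\Omega)$ is uniform, and $R'$ is in the state $\ket{\hat F}$.

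Given $(\Omega,Y)$, the input is the product of a state of $R'A$ that depends only on $\Omega$ and a state of $B$. Therefore
\begin{equation}\label{eq:indep}
(R',L_1)\text{ and }(Y,L_2)\text{ are independent given }(\mu,\Omega).
\end{equation}
The chain rule and \eqref{eq:indep} give
\begin{equation}\label{eq:three}
\log\big(N(\Theta_1+1)(\Theta_2+1)\big)\ge S(\mu L_1L_2)=I(\mu L_1L_2;\Omega)+S(\mu L_1|\Omega)+S(L_2|\mu\Omega).
\end{equation}
We bound the three terms in turn.

\noindent\textbf{Step 1: The common term}\\
Since $\PP(\hat\Omega\ne\Omega)\le\epsilon$, Fano's inequality gives $I(\mu L_1L_2;\Omega)\gtrsim3n$.

\noindent\textbf{Step 2: Alice's term}\\
Let $Q\deq(\mu,L_1,\Omega)$, and let $\tau_Q$ be the state of $R'$ given $Q$. By \eqref{eq:indep}, $R'$ and $\hat F$ are independent given $Q$. Faithfulness therefore implies $\EE\bra{\hat F}\tau_Q\ket{\hat F}\ge1-\epsilon$.

Distinct $f,f'\in\{0,1,+,-\}^n$ satisfy $|\langle f|f'\rangle|\le1/\sqrt2$, so $\proj{f}+\proj{f'}\le(1+1/\sqrt2)I\le\frac74I$. Let $f^*(Q)$ maximize $\bra{f}\tau_Q\ket{f}$. Every other $f$ then has $\bra{f}\tau_Q\ket{f}\le\frac78$, and so $\PP(\hat F\ne f^*(Q))\le8\epsilon$.

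Thus $(f^*(Q),\Omega)$ is within total variation distance $9\epsilon$ of the uniform distribution on $2^{5n}$ points. Two distributions on $d$ points at distance $t$ have entropies that differ by at most $t\log d+1$ \cite{audenaert}. Hence
\[
S(\mu L_1|\Omega)\ge S(f^*(Q)|\Omega)\gtrsim5n-3n=2n .
\]

\noindent\textbf{Step 3: Bob's term}\\
By \eqref{eq:indep} and Fano's inequality, $S(Y|\mu\Omega L_2)=S(Y|\mu\Omega L_1L_2)\le1+\epsilon n$. So $I(L_2;Y|\mu\Omega)\gtrsim n$, and it is enough to prove that
\begin{equation}\label{eq:double}
S(L_2|\mu\Omega)\ge2\,I(L_2;Y|\mu\Omega).
\end{equation}

We use the entropic uncertainty relation in the following form \cite{bccrr}. If $\Delta$ and $\Delta'$ dephase in two mutually unbiased bases of dimension $d$, then $S(\Delta\tau)+S(\Delta'\tau)\ge\log d+S(\tau)$ for every state $\tau$. This is the data processing inequality $D(\tau\|\Delta\tau)\ge D(\Delta'\tau\|I/d)$, written out.

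Condition on $\mu$ and $K$. Bob then applies some POVM $\{\Gamma_l\}$ to $B''$, whose dimension is $4^n$. Put $p_l\deq4^{-n}\Tr\Gamma_l$ and $\tau_l\deq\Gamma_l/\Tr\Gamma_l$, omitting zero operators. For each $j$, the product vectors $\{\phi_{jxy}\}_{x,y}$ form an orthonormal basis, and
\[
\PP(L_2=l,X=x,Y=y\,|\,J=j)=p_l\,\bra{\phi_{jxy}}\tau_l\ket{\phi_{jxy}} .
\]
So $L_2$ is independent of $J$. Given $L_2=l$ and $J=j$, the pair $(X,Y)$ is distributed as the outcome of measuring $\tau_l$ in basis $j$. The bases belonging to $j$ and to its bitwise complement are mutually unbiased. Averaging the uncertainty relation over $j$ and $l$ gives
\[
2S(XY|L_2J)\ge2n+\sum_lp_lS(\tau_l)\ge4n-S(L_2),
\]
where the last step uses $2n=S(\sum_lp_l\tau_l)\le S(L_2)+\sum_lp_lS(\tau_l)$. Since $S(XY|J)=2n$, this says that $2I(L_2;XY|J)\le S(L_2)=S(L_2|J)$. Consequently
\[
S(L_2|JXY)=S(L_2|J)-I(L_2;XY|J)\ge I(L_2;XY|J)\ge I(L_2;Y|JX).
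\]
Adding $I(L_2;Y|JX)$ to both ends gives $S(L_2|JX)\ge2I(L_2;Y|JX)$. Averaging over $\mu$ and $K$ proves \eqref{eq:double}, and so $S(L_2|\mu\Omega)\gtrsim2n$.

By the three steps, the right side of \eqref{eq:three} is $\gtrsim7n$. Dividing by $n$, letting $n\to\infty$ and then letting $\epsilon\to0$ gives $R_1+R_2+C\ge7$.\hfill$\blacksquare$

\end{document}
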